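\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\g{\gamma}
\def\p{\partial}
\def\e{\epsilon}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\B{\mathbb{B}}
\def\mcC{\mathcal{C}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcP{\mathcal{P}}
\def\mcQ{\mathcal{Q}}
\def\spec{\operatorname{spec}}
\def\FLY{\mathrm{FLY}}

\begin{document}

\title[A Short Proof of Higher Order Trace Inequalities]{A Short Proof of the Sharp Higher Order Sobolev Trace Inequalities on Poincar\'e-Einstein Manifolds}
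\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp higher order trace inequalities of Flynn, Lu and Yang. Lagrange interpolation in the Laplacian splits an arbitrary function into pieces, each of which solves a second order scattering equation to high order at infinity. The boundary operators are the Dirichlet and Neumann coefficients of these pieces, and the inequality follows from Green's formula and the spectral theorem. The proof also gives the exact spectral condition under which the inequality holds. An example shows that the condition originally stated is not sufficient once $\g>2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

For $\g\in(0,1)$, Caffarelli and Silvestre \cite{CS} realized the fractional Laplacian $(-\Delta_x)^\g$ on $\R^n$ as the Dirichlet-to-Neumann map of the equation $\operatorname{div}(y^{1-2\g}\nabla U)=0$ on $\R^{n+1}_+$. Solutions minimize the weighted energy, so a function $U$ with trace $f$ satisfies
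\[
\int_{\R^{n+1}_+}|\nabla U|^2y^{1-2\g}\,dx\,dy\ \ge\ 2^{1-2\g}\frac{\Gamma(1-\g)}{\Gamma(\g)}\int_{\R^n}f(-\Delta_x)^\g f\,dx .
\]

Chang and Gonz\'alez \cite{CG} carried the extension theorem over to higher orders and to the fractional GJMS operators of Graham and Zworski \cite{GZ}. Higher order energy formulas, for functions satisfying additional boundary conditions, are due to Chang and R.~Yang \cite{CY} and to Case and Chang \cite{CC}. Case removed the additional conditions by introducing boundary operators, first for $\g<2$ on Poincar\'e-Einstein manifolds \cite{Case17} and then for all noninteger $\g$ on the halfspace \cite{Case20}. For sixth order operators see \cite{CL}, and for the ball see \cite{Escobar,Beckner,AC,NNP,Yang}.

Flynn, Lu and Yang \cite{FLY} treated all $\g\in(0,\frac n2)\setminus\N$ on Poincar\'e-Einstein manifolds. They define four families of boundary operators, two of them by regularized limits, and solve a higher order Dirichlet problem. They then verify, range by range, that many interacting boundary terms cancel. A variant is used in the CR setting in \cite{FLYCR} and on the ball by Gong, Yang and Zhang \cite{GYZ}; see also \cite[Remark 3.1]{FLY}. In that variant the Dirichlet problem is solved first, and the operators of large index are defined through its solution.

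The proof given here starts from the fact that the interior operator is a polynomial in the Laplacian with simple roots. The Lagrange basis for these roots splits any function as $u=u_0+\dots+u_{\lfloor\g\rfloor}$, and all the boundary operators are coefficients of the pieces $u_j$. Only leading terms enter the computation. There are no cancellations to check, no cases, and no higher order boundary value problem to be solved beforehand.

The splitting itself is classical. Pais and Uhlenbeck \cite{PU} used it for higher order Lagrangians, and Gover and \v Silhan \cite{GS} used it to decompose the null spaces of GJMS operators. Gover \cite{Gover} applied that decomposition to Dirichlet-to-Neumann maps on Poincar\'e-Einstein manifolds. The idea of subtracting Poisson extensions and integrating one factor by parts is taken from \cite{FLY}. What we add is the observation that the splitting, applied to functions which need not solve the equation, produces the boundary operators.

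To state the results, let $(X^{n+1},M^n,g_+)$ be a Poincar\'e-Einstein manifold, let $g$ represent its conformal infinity, and let $\g\in(0,\frac n2)\setminus\N$. Put
\[
m=\lfloor\g\rfloor,\qquad [\g]=\g-m,\qquad k=m+1,\qquad \mu_j=|\g-2j|\quad(0\le j\le m).
\]
The $\mu_j$ are distinct and positive. For a $\g$-admissible defining function $\rho$, set
\[
A=-\Delta_+-\frac{n^2}4,\qquad \ell(x)=\prod_{j=0}^m(x+\mu_j^2),\qquad
L_{2k}=\rho^{-\frac n2+\g-2k}\circ \ell(A)\circ\rho^{\frac n2-\g}.
\]
Admissibility and the function space $\mcC^{2\g}$ are defined in Section \ref{sec:prelim}, and the boundary operators $B^{2\g}_{\g\pm\mu_j}$ in Section \ref{sec:boundary}. The indices $\g-\mu_j$ and $\g+\mu_j$ are the smaller and the larger of $2j$ and $2\g-2j$, so each sum below combines two sums of \cite{FLY}. The Dirichlet form and its energy are
\begin{align*}
\mcQ_{2\g}(U,V)&=\int_XU\,L_{2k}V\,\rho^{1-2[\g]}\,dvol_{\rho^2g_+}-\sum_{j=0}^m\sigma_{j,\g}\int_MB^{2\g}_{\g-\mu_j}U\;B^{2\g}_{\g+\mu_j}V\,dvol_g,\\
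\mcE_{2\g}(U)&=\mcQ_{2\g}(U,U).
\end{align*}
The interior integral is the limit of the integrals over $\{r>\e\}$, where $r$ is the geodesic defining function of $g$; its existence is part of Theorem \ref{thm:identity}. The constants we use are
\begin{equation}\label{eq:constants}
\begin{gathered}
\kappa_j=4^m\,j!\,(m-j)!\,\Gamma(\g-j+1)\,\Gamma(j+1-[\g]),\\
\sigma_{j,\g}=\frac{2\kappa_j}{\Gamma(\mu_j)\Gamma(1-\mu_j)},\qquad
\varsigma_{j,\g}=\frac{2^{1-2\mu_j}\kappa_j}{\Gamma(\mu_j)\Gamma(1+\mu_j)}>0 .
\end{gathered}
\end{equation}
The fractional GJMS operator of order $2\mu$ is $P_\mu=c_\mu S_\mu$, where $S_\mu$ is the scattering operator and $c_\mu=2^{2\mu}\Gamma(\mu)/\Gamma(-\mu)$. The operators $P_{\mu_j}$ are defined under the assumption
\begin{equation}\label{eq:N}
-\mu_j^2\notin\spec A\qquad\text{for }0\le j\le m,
\end{equation}
where $\spec A$ is the spectrum on $L^2(X,g_+)$.

The first two results are the extension theorem and the symmetry of the Dirichlet form \cite[Theorems 1.2 and 1.3]{FLY}. Here they are by-products.

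\begin{theorem}\label{thm:extension}
Assume \eqref{eq:N}. For any $f_0,\dots,f_m\in C^\infty(M)$ there is exactly one $U\in\mcC^{2\g}$ with $L_{2k}U=0$ and $B^{2\g}_{\g-\mu_j}U=f_j$ for all $j$. It satisfies $B^{2\g}_{\g+\mu_j}U=c_{\mu_j}^{-1}P_{\mu_j}f_j$.
\end{theorem}

\begin{theorem}\label{thm:symmetry}
Assume \eqref{eq:N}. Then $\mcQ_{2\g}(U,V)=\mcQ_{2\g}(V,U)$ for all $U,V\in\mcC^{2\g}$.
\end{theorem}

The main result is the sharp trace inequality \cite[Theorem 1.4]{FLY}.

\begin{theorem}\label{thm:main}
Assume that
\begin{equation}\label{eq:P}
\ell>0\quad\text{on }\spec A .
\end{equation}
Then every $U\in\mcC^{2\g}$ satisfies
\begin{equation}\label{eq:main}
\mcE_{2\g}(U)\ \ge\ \sum_{j=0}^m\varsigma_{j,\g}\int_MB^{2\g}_{\g-\mu_j}U\;P_{\mu_j}B^{2\g}_{\g-\mu_j}U\,dvol_g ,
\end{equation}
with equality if and only if $L_{2k}U=0$.
\end{theorem}

\begin{remark}\label{rem:spectral}
Condition \eqref{eq:P} implies \eqref{eq:N}. It holds if $\lambda_1(-\Delta_+)>\frac{n^2}4-\min_j\mu_j^2$, and hence whenever the conformal infinity has nonnegative Yamabe constant \cite{Lee}. The hypothesis printed in \cite{FLY} is $\lambda_1(-\Delta_+)>\frac{n^2}4-(2m-\g)^2$. For $\g<2$ this is the sufficient condition just given. For $\g>2$ it is weaker, and the inequality can fail under it (Example \ref{ex}). So the printed statement cannot be proved as it stands. Nothing is lost by assuming \eqref{eq:P}: given \eqref{eq:N}, it is also necessary for \eqref{eq:main} (Proposition \ref{prop:spectral}).
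\end{remark}

\begin{remark}\label{rem:corrections}
Three smaller corrections to the formulas of \cite{FLY} are built into our statements.
\begin{enumerate}
\item The factors of $\ell(A)$ are printed there as $D_{s-j}$. The proofs there use $D_{s-2j}$, as do \cite{GYZ} and the present paper.
\item The factor $4^m$ in \eqref{eq:constants} is missing there; it is lost in the final evaluation of the product \eqref{eq:pi} below. Also, $c_\mu$ is written there with $2^\mu$ in place of $2^{2\mu}$, which does not affect the products $\varsigma_{j,\g}P_{\mu_j}$. The constants \eqref{eq:constants} agree with those of \cite{FLYCR}.
\item If the coefficient $\Phi$ in \eqref{eq:admissible} is nonzero, the formula given there for $B^{2\g}_{2\g}$ needs a zeroth order term in order to be conformally covariant. Apart from this term, our boundary operators are exactly those of \cite{FLY}; see Proposition \ref{prop:compare} and Remark \ref{rem:Phi}.
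\end{enumerate}
\end{remark}

\subsection{Application to the Real Hyperbolic Space}

On the Poincar\'e ball $\B^{n+1}$ we have $\spec A=[0,\infty)$, so \eqref{eq:P} holds. Let $g$ be the round metric on $S^n$ and $\omega_n$ its volume. As in \cite{FLY}, Theorem \ref{thm:main} can be combined with Beckner's inequality.

\begin{theoremalph}[\cite{Beckner}]\label{thm:beckner}
For $0<\mu<\frac n2$ and $f\in C^\infty(S^n)$,
\[
\int_{S^n}fP_\mu f\,dvol_g\ge C_\mu\|f\|^2_{L^{2n/(n-2\mu)}},\qquad C_\mu=\frac{\Gamma(\frac n2+\mu)}{\Gamma(\frac n2-\mu)}\,\omega_n^{2\mu/n}.
\]
The extremals are the functions $c\,(1-\langle\xi,\cdot\rangle)^{\mu-\frac n2}$ with $c\in\R$ and $|\xi|<1$.
\end{theoremalph}

\begin{corollary}
On $\B^{n+1}$, every $U\in\mcC^{2\g}$ satisfies
\[
\mcE_{2\g}(U)\ge\sum_{j=0}^m\varsigma_{j,\g}\,C_{\mu_j}\big\|B^{2\g}_{\g-\mu_j}U\big\|^2_{L^{2n/(n-2\mu_j)}}.
\]
Equality holds exactly when $L_{2k}U=0$ and each $B^{2\g}_{\g-\mu_j}U$ is an extremal in Theorem \ref{thm:beckner} for $\mu=\mu_j$.
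\end{corollary}

\subsection{Outline of Paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:boundary} constructs the splitting and the boundary operators, and Section \ref{sec:scattering} compares each piece with a Poisson extension. Section \ref{sec:proofs} derives the integral identity and the theorems above. Section \ref{sec:spectral} shows that \eqref{eq:P} is necessary. No result of \cite{FLY} is used.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge3$, and $X$ is the interior of a compact manifold with boundary $M$. The metric $g_+$ is conformally compact, has smooth conformal infinity, and satisfies $\operatorname{Ric}(g_+)=-ng_+$. The geodesic defining function $r$ identifies a neighborhood of $M$ with a collar $M\times[0,r_0)$. We extend $r$ positively to the rest of $X$, and regard functions on $M$ as functions on the collar that do not depend on $r$.

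As usual, expansions may be differentiated. Thus $o(r^\alpha)$ denotes a smooth function on $X$ which is $o(r^\alpha)$ uniformly on $M$, and remains so after any number of applications of $r\p_r$ and of vector fields on $M$. On the collar,
\begin{equation}\label{eq:normal}
g_+=\frac{dr^2+h_r}{r^2},\qquad h_r=g+h_{(2)}r^2+\dots+h_{(2m)}r^{2m}+o(r^{2\g}),
\end{equation}
because odd and logarithmic terms do not occur below order $n$, and $2\g<n$ \cite{FG,CDLS}. A defining function $\rho$ is \emph{$\g$-admissible} if
\begin{equation}\label{eq:admissible}
\rho/r=1+\rho_{(2)}r^2+\dots+\rho_{(2m)}r^{2m}+\Phi r^{2\g}+o(r^{2\g}),\qquad \rho_{(2i)},\Phi\in C^\infty(M).
\end{equation}

The set $T=\{\pm\mu_0,\dots,\pm\mu_m\}$ is the disjoint union of two \emph{chains},
\[
\{-\g,\,-\g+2,\,\dots,\,-\g+2m\}\qquad\text{and}\qquad\{\g-2m,\,\dots,\,\g-2,\,\g\}.
\]
Each chain contains exactly one of $\pm\mu_j$ for every $j$, and a further step of $2$ would take either chain beyond $\g$. Write $s\prec t$ if $s<t$ and both lie on the same chain. Let $\mcF$ be the space of $u\in C^\infty(X)$ such that
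\[
u=\sum_{t\in T}u[t]\,r^{\frac n2+t}+o(r^{\frac n2+\g}),\qquad u[t]\in C^\infty(M).
\]
We set $\mcC^{2\g}=\rho^{\g-\frac n2}\mcF$, and for $U,V\in\mcC^{2\g}$ we always write
\[
u=\rho^{\frac n2-\g}U,\qquad v=\rho^{\frac n2-\g}V .
\]
For $s\in T$ and $f\in C^\infty(M)$, \eqref{eq:admissible} gives
\begin{equation}\label{eq:rho}
f\rho^{\frac n2+s}=fr^{\frac n2+s}+\sum_{t\succ s}f_t\,r^{\frac n2+t}+\delta_{s,-\g}\big(\tfrac n2-\g\big)\Phi f\,r^{\frac n2+\g}+o(r^{\frac n2+\g})
\end{equation}
with $f_t\in C^\infty(M)$. Elements of the space $C^\infty_{\rm even}+\rho^{2[\g]}C^\infty_{\rm even}$ used in \cite{FLY} have the form $\sum_{s\in T}f_s\rho^{\g+s}+o(r^{2\g})$. By \eqref{eq:rho}, that space is contained in $\mcC^{2\g}$.

Since $g_+$ is complete, every power of $\Delta_+$ is essentially self-adjoint on $C^\infty_c(X)$ \cite{Chernoff}. Hence $C_c^\infty(X)$ is a core for the self-adjoint operator $\ell(A)$, and a smooth function $w$ lies in its domain if $A^iw\in L^2(X,g_+)$ for $0\le i\le k$. The spectrum of $A$ consists of $[0,\infty)$ and finitely many negative eigenvalues \cite{MM,GZ}.

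\section{Boundary Operators}\label{sec:boundary}

For $t\in T$ let $e_t(x)=\prod_{s\prec t}(x+s^2)$. Since $-t$ lies on the other chain, $e_t(-t^2)\ne0$. Using the inclusion $A\mcF\subset\mcF$ proved below, we define
\begin{equation}\label{eq:def}
\beta_tu=\frac{(e_t(A)u)[t]}{e_t(-t^2)},\qquad B^{2\g}_{\g+t}U=\beta_t\big(\rho^{\frac n2-\g}U\big).
\end{equation}
These depend only on the coefficients of $u$. The next lemma says that $A$ acts triangularly on each chain.

\begin{lemma}\label{lem:triangular}
The operator $A$ preserves $\mcF$ and each class $o(r^\alpha)$. Let $u\in\mcF$, let $t\in T$, and let $q$ be a polynomial.
\begin{enumerate}
\item[(a)] If $u[s]=0$ for all $s\prec t$, then $(q(A)u)[s]=0$ for all $s\prec t$, and $(q(A)u)[t]=q(-t^2)\,u[t]$. In particular $\beta_tu=u[t]$.
\item[(b)] If $e_t$ divides $q$, then $(q(A)u)[t]=q(-t^2)\,\beta_tu$, with no assumption on $u$.
\end{enumerate}
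\end{lemma}

\begin{proof}
On the collar,
\[
r^{-\frac n2}\circ A\circ r^{\frac n2}=-(r\p_r)^2-\tfrac12(r\p_r\log\det h_r)\big(r\p_r+\tfrac n2\big)-r^2\Delta_{h_r}.
\]
By \eqref{eq:normal}, the coefficients of the last two terms are polynomials in $r^2$ without constant term, up to $o(r^{2\g})$. So $A$ preserves $o(r^\alpha)$, and for $s\in T$ and $f\in C^\infty(M)$,
\[
A\big(fr^{\frac n2+s}\big)=-s^2fr^{\frac n2+s}+\sum_{s'\succ s}f_{s'}\,r^{\frac n2+s'}+o(r^{\frac n2+\g})
\]
with $f_{s'}\in C^\infty(M)$. This gives $A\mcF\subset\mcF$. It also gives (a) for $q(x)=x$, and hence for all $q$.

By (a), if the coefficients preceding $s$ on its chain vanish, then $A+s^2$ keeps them zero and kills the coefficient at $s$. Applying the factors of $e_t(A)$ in increasing order of $s$, we get $(e_t(A)u)[s]=0$ for all $s\prec t$. Now (b) follows from (a), applied to the function $e_t(A)u$ and the polynomial $q/e_t$.
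\end{proof}

We can now split $u$. Let
\begin{equation}\label{eq:pi}
\pi_j=\prod_{i\ne j}(\mu_i^2-\mu_j^2),\qquad \ell_j(x)=\frac1{\pi_j}\prod_{i\ne j}(x+\mu_i^2),\qquad u_j=\ell_j(A)u .
\end{equation}

\begin{lemma}\label{lem:split}
For every $U\in\mcC^{2\g}$,
\[
u=\sum_{j=0}^mu_j,\qquad \pi_j(A+\mu_j^2)u_j=\ell(A)u=o(r^{\frac n2+\g}),\qquad u_j[\pm\mu_j]=B^{2\g}_{\g\pm\mu_j}U .
\]
\end{lemma}

\begin{proof}
The $\ell_j$ form the Lagrange basis for the nodes $-\mu_j^2$, so $\sum_j\ell_j=1$. By definition, $\pi_j(x+\mu_j^2)\ell_j=\ell$. For $t=\pm\mu_j$, both $\ell$ and $\ell_j$ are divisible by $e_t$, and their values at $-t^2$ are $0$ and $1$. Lemma \ref{lem:triangular}(b) gives $(\ell(A)u)[t]=0$ and $u_j[t]=\beta_tu$.
\end{proof}

The rest of this section only serves to identify \eqref{eq:def} with the operators of \cite[Section 3]{FLY}, which we denote by $B^{\FLY}_{\g+t}$. The indices $2j$ and $2j+2[\g]$ used there are the numbers $\g+t$ for $t$ on the first and second chain, and the two ranges of small indices together make up the range $t<0$. The factors used there are, up to sign, the operators $A+s^2$ with $s\in T$ and $s<t$. So, with $q_t(x)=\prod_{s\in T,\,s<t}(x+s^2)$, the definition for $t<0$ reads
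\begin{equation}\label{eq:FLY}
B^{\FLY}_{\g+t}U=\frac1{q_t(-t^2)}\;\rho^{-\frac n2-t}\,q_t(A)\big(\rho^{\frac n2-\g}U\big)\Big|_{M}.
\end{equation}
For $t>0$ we have $q_t(-t^2)=0$. In that case the factor of $q_t$ with $s=-t$ is replaced by $x+t^2-\e$, the function $U$ is replaced by $U-J$, and $\e\to0$ in \eqref{eq:FLY}. The jet $J$ is defined recursively by
\[
J=\sum_{s\preceq-t}f_s\rho^{\g+s},\qquad f_s=B^{\FLY}_{\g+s}\Big(U-\sum_{s'\prec s}f_{s'}\rho^{\g+s'}\Big).
\]

\begin{proposition}\label{prop:compare}
We have $B^{2\g}_{\g+t}=B^{\FLY}_{\g+t}$ for $t<\g$, and
\[
B^{2\g}_{2\g}U=B^{\FLY}_{2\g}U+\big(\tfrac n2-\g\big)\Phi\,U|_M .
\]
\end{proposition}

\begin{proof}
Let $t<0$. The polynomial $q_t$ is divisible by $e_t$, and by $(x+s^2)e_s$ for each $s<t$. By Lemma \ref{lem:triangular}(b), $q_t(A)u=(q_t(-t^2)\beta_tu+o(1))\,r^{\frac n2+t}$. Since $\rho/r\to1$, this is the claim.

Let $t>0$, let $q$ be the modified polynomial, and put $u'=\rho^{\frac n2-\g}(U-J)$. By the first case, \eqref{eq:rho} and Lemma \ref{lem:triangular}(a), the successive terms of $J$ remove successive coefficients, so $u'[s]=0$ for $s\preceq-t$. The factors $x+s^2$ of $q$ with $s\succ-t$ then kill the remaining coefficients below $t$ on that chain. On the chain of $t$, Lemma \ref{lem:triangular}(b) applies as before. Hence $q(A)u'=(q(-t^2)\beta_tu'+o(1))\,r^{\frac n2+t}$, and $B^{\FLY}_{\g+t}U=\beta_tu'$.

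Finally, by \eqref{eq:rho}, all coefficients of $u-u'$ on the chain of $t$ vanish, except for the coefficient $(\frac n2-\g)\Phi\,U|_M$ at $\g$ when $\g$ lies on that chain. Lemma \ref{lem:triangular}(a) now gives the stated value of $\beta_tu-\beta_tu'$.
\end{proof}

\begin{remark}\label{rem:Phi}
The extra term is forced by the covariance law stated in \cite[Theorem 1.1]{FLY}. Indeed, $B^{\FLY}_{2\g}1=0$ for every $\rho$, whereas that law, applied to $r$ and $\rho$, gives the value $(\frac n2-\g)\Phi$. For $\g=\frac12$ this is the usual mean curvature term. Definition \eqref{eq:def} is covariant under changes of the admissible function $\rho$ by construction.
\end{remark}

\section{Dirichlet Problem and Scattering}\label{sec:scattering}

We use the standard theorem that defines the scattering operator. See \cite[Sections 3 and 4]{GZ}, which builds on \cite{MM}, and see \cite{Mazzeo} for the regularity theory when $h_r$ has logarithmic terms.

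\begin{theoremalph}\label{thm:GZ}
Let $\mu\in(0,\frac n2)\setminus\N$ and suppose $-\mu^2\notin\spec A$. For each $f\in C^\infty(M)$ there is a unique solution of $(A+\mu^2)p=0$ of the form
\[
p=\mcP_\mu f=r^{\frac n2-\mu}F+r^{\frac n2+\mu}G,\qquad F|_M=f,
\]
where, for every $\alpha<n$, both $F$ and $G$ are polynomials in $r^2$ with coefficients in $C^\infty(M)$, up to $o(r^\alpha)$. The scattering operator $S_\mu f=G|_M$ is symmetric in $L^2(M,g)$.
\end{theoremalph}

Assume \eqref{eq:N} from now on. Since $2\g<n$, the function $\mcP_{\mu_j}f$ lies in $\mcF$, with coefficients $f$ at $-\mu_j$ and $S_{\mu_j}f$ at $\mu_j$. For $U\in\mcC^{2\g}$ we abbreviate
\[
a_jU=B^{2\g}_{\g-\mu_j}U,\qquad b_jU=B^{2\g}_{\g+\mu_j}U .
\]
The next lemma says that the piece $u_j$ is close to the Poisson extension of $a_jU$.

\begin{lemma}\label{lem:remainder}
The function $w_j=u_j-\mcP_{\mu_j}a_jU$ satisfies
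\[
w_j=\big(b_jU-S_{\mu_j}a_jU+o(1)\big)\,r^{\frac n2+\mu_j},
\]
and $A^iw_j\in L^2(X,g_+)$ for all $i\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:split}, we have $w_j[-\mu_j]=0$ and $w_j[\mu_j]=b_jU-S_{\mu_j}a_jU$, and all coefficients of $(A+\mu_j^2)w_j$ vanish. If $w_j[t]$ is the lowest nonzero coefficient of $w_j$, then Lemma \ref{lem:triangular}(a) gives $(\mu_j^2-t^2)w_j[t]=0$, so $t=\mu_j$. This proves the expansion. It follows that $A^iw_j=o(r^{(n+\mu_j)/2})$, which is square integrable against $dvol_{g_+}=r^{-n-1}dr\,dvol_{h_r}$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection*{Main Integral Identity}

Let $U,V\in\mcC^{2\g}$. Let $w_j$ and $z_j$ be the functions that Lemma \ref{lem:remainder} attaches to $U$ and $V$, and put
\[
w=\sum_jw_j=u-\sum_j\mcP_{\mu_j}a_jU,\qquad z=\sum_jz_j=v-\sum_j\mcP_{\mu_j}a_jV .
\]
By that lemma, $w$ and $z$ lie in the domain of $\ell(A)$.

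\begin{theorem}\label{thm:identity}
Under \eqref{eq:N}, the interior integral in $\mcQ_{2\g}(U,V)$ converges, and
\begin{equation}\label{eq:identity}
\mcQ_{2\g}(U,V)=\langle w,\ell(A)z\rangle_{L^2(X,g_+)}+\sum_{j=0}^m\varsigma_{j,\g}\int_Ma_jU\;P_{\mu_j}a_jV\,dvol_g .
\end{equation}
\end{theorem}

\begin{proof}
Write $p_j=\mcP_{\mu_j}a_jU$. For every $j$, Lemma \ref{lem:split} gives $\ell(A)v=\ell(A)z=\pi_j(A+\mu_j^2)z_j$. Collecting the powers of $\rho$ and using $u=w+\sum_jp_j$, we get
\[
U\,L_{2k}V\,\rho^{1-2[\g]}\,dvol_{\rho^2g_+}=u\,\ell(A)v\;dvol_{g_+}=\Big(w\,\ell(A)z+\sum_j\pi_j\,p_j\,(A+\mu_j^2)z_j\Big)dvol_{g_+}.
\]
Since $(A+\mu_j^2)p_j=0$, Green's formula gives
\[
\int_{\{r>\e\}}p_j\,(A+\mu_j^2)z_j\,dvol_{g_+}=\int_{\{r=\e\}}r^{1-n}\big(p_j\,\p_rz_j-z_j\,\p_rp_j\big)\,dvol_{h_r}.
\]
Here $p_j=(a_jU+o(1))\,r^{\frac n2-\mu_j}$, and the leading term of $z_j$ is given by Lemma \ref{lem:remainder}. So the right side tends to $2\mu_j\int_Ma_jU\,(b_jV-S_{\mu_j}a_jV)\,dvol_g$ as $\e\to0$. The interior integral therefore equals
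\[
\langle w,\ell(A)z\rangle+\sum_j2\mu_j\pi_j\int_Ma_jU\,\big(b_jV-c_{\mu_j}^{-1}P_{\mu_j}a_jV\big)\,dvol_g .
\]

This is \eqref{eq:identity}, provided that $\sigma_{j,\g}=2\mu_j\pi_j$ and $\varsigma_{j,\g}=-\sigma_{j,\g}/c_{\mu_j}$. To check these, note that $\mu_i^2-\mu_j^2=4(j-i)(\g-i-j)$. Multiplying over $i<j$ and over $i>j$ gives
\[
\pi_j=4^m\cdot\frac{j!\,\Gamma(\g-j+1)}{\Gamma(\g-2j+1)}\cdot\frac{(m-j)!\,\Gamma(j+1-[\g])}{\Gamma(2j-\g+1)}=\frac{\kappa_j}{\Gamma(1+\mu_j)\Gamma(1-\mu_j)} .
\]
Both relations now follow from \eqref{eq:constants} and $\Gamma(1\pm\mu)=\pm\mu\,\Gamma(\pm\mu)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:extension}}
The function $u=\sum_j\mcP_{\mu_j}f_j$ satisfies $\ell(A)u=0$. Its pieces are $u_j=\mcP_{\mu_j}f_j$, because $\ell_j(-\mu_i^2)=\delta_{ij}$. By Lemma \ref{lem:split}, $a_jU=f_j$ and $b_jU=S_{\mu_j}f_j$. Conversely, suppose that $\ell(A)u=0$. Then $w_j$ is an $L^2$ solution of $(A+\mu_j^2)w_j=0$, so it vanishes by \eqref{eq:N}. Hence $u=\sum_j\mcP_{\mu_j}a_jU$. \qed

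\subsection*{Proof of Theorem \ref{thm:symmetry}}
The right side of \eqref{eq:identity} is symmetric, since $\ell(A)$ and the $P_{\mu_j}$ are. \qed

\subsection*{Proof of Theorem \ref{thm:main}}
By \eqref{eq:identity}, the two sides of \eqref{eq:main} differ by $\langle w,\ell(A)w\rangle$. The set $\spec A$ is closed and bounded below, and $\ell(x)\to\infty$ as $x\to\infty$. So \eqref{eq:P} gives $\ell\ge c$ on $\spec A$ for some $c>0$, and the spectral theorem gives
\[
\langle w,\ell(A)w\rangle\ge c\,\|w\|^2_{L^2(X,g_+)} .
\]
This proves \eqref{eq:main}. Equality holds if and only if $\ell(A)w=0$. Since $\ell(A)w=\ell(A)u$, this is the condition $L_{2k}U=0$. \qed

\section{On the Spectral Assumption}\label{sec:spectral}

The identity \eqref{eq:identity} also shows that neither the right side of \eqref{eq:main} nor the hypothesis \eqref{eq:P} can be improved. Only compactly supported perturbations are needed, so this applies equally to the function space of \cite{FLY}.

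\begin{proposition}\label{prop:spectral}
Assume \eqref{eq:N} and let $U\in\mcC^{2\g}$. Then $\inf_{\phi\in C_c^\infty(X)}\mcE_{2\g}(U+\phi)$ equals the right side of \eqref{eq:main} if \eqref{eq:P} holds, and equals $-\infty$ otherwise.
\end{proposition}

\begin{proof}
Adding $\phi$ to $U$ leaves the boundary data unchanged and adds $\rho^{\frac n2-\g}\phi$ to $w$. Since $C_c^\infty(X)$ is a core for $\ell(A)$, the infimum is the right side of \eqref{eq:main} plus the infimum of $\langle y,\ell(A)y\rangle$ over the domain of $\ell(A)$. The latter is $0$ under \eqref{eq:P}. If \eqref{eq:P} fails, then by \eqref{eq:N} the polynomial $\ell$ is negative somewhere on $\spec A$, and the infimum is $-\infty$.
\end{proof}

\begin{example}\label{ex}
Let $(N,g_N)$ be a closed hyperbolic $5$-manifold, and let
\[
X=\R\times N,\qquad g_+=d\tau^2+\cosh^2\!\tau\;g_N .
\]
This is a Poincar\'e-Einstein manifold with $n=5$ and $r=2e^{-|\tau|}$ near infinity. The function $\psi=\cosh^{-4}\tau$ is positive and square integrable, and $\Delta_+\psi=\psi''+5\tanh\tau\;\psi'=-4\psi$. Hence $\lambda_1(-\Delta_+)=4$ and $-\frac94\in\spec A$. For $2<\g<\frac52$ we have $m=2$ and
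\[
\mu_1=\g-2\ <\ \tfrac32\ <\ \mu_2=4-\g\ <\ \mu_0=\g .
\]
Thus $\lambda_1(-\Delta_+)>\frac{n^2}4-(2m-\g)^2$, as required in \cite[Theorem 1.4]{FLY}, but $\ell(-\frac94)<0$. Condition \eqref{eq:N} holds for all but finitely many such $\g$. For these $\g$, Proposition \ref{prop:spectral} with $U=0$ gives $\phi\in C_c^\infty(X)$ with $\mcE_{2\g}(\phi)<0$, while the right side of \eqref{eq:main} is zero. All boundary terms of $\phi$ vanish, so the failure does not depend on the constants or on the choice of boundary operators.
\end{example}

\end{document}
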